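\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=21mm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal S}
\newcommand{\hZ}{\widehat Z}
\newcommand{\Wp}{\widetilde W}

\title{\vspace{-1.2em}A short proof of the limit law for $k$-factors\\ of a random regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $d\ge3$ and $1\le k\le d-1$, Adler and Haber recently found the second moment and the limit distribution of the number of $k$-factors of a random $d$-regular graph on $n$ vertices. They also showed that the normalised counts for different $k$ are asymptotically equal. We give a short proof of their full theorem. In the pairing model, the second moment is an explicit multiple of the integral of the $n$th power of a fixed trigonometric polynomial in two variables. The Cauchy--Schwarz and Maclaurin inequalities locate the maxima, and Laplace's method finishes the calculation. No lattice sum, rate function or local limit theorem is needed. All parts of the theorem then follow from one approximation in $L^2$.
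\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\ge3$ and $1\le k\le d-1$ be fixed integers, and let $G(n,d)$ denote the uniform distribution on simple $d$-regular graphs with vertex set $[n]$. We study the number $Z_k(G)$ of \emph{$k$-factors} of $G\sim G(n,d)$, that is, of its $k$-regular spanning subgraphs. Expectation over $G$ is written $\E_G$, and $X_i(G)$ counts the $i$-cycles of $G$. Put
\begin{equation}\label{eq:constants}
h=d-k,\qquad \mu=\binom dk k^{k/2}h^{h/2}d^{-d/2},\qquad
\lambda_i=\frac{(d-1)^i}{2i},\qquad \delta_i=\Bigl(\frac{-1}{d-1}\Bigr)^{i}\quad(i\ge1).
\end{equation}
The logarithmic series gives $\sum_{i\ge1}\lambda_i\delta_i^2=\frac12\log\frac{d-1}{d-2}$. Let $\xi_1,\xi_2,\dots$ be independent Poisson variables with means $\lambda_1,\lambda_2,\dots$. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Adler and Haber~\cite{AH}]\label{thm:main}
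Let $d\ge3$ and $1\le k\le d-1$ be fixed, let $G\sim G(n,d)$, and write $\hZ_k=Z_k(G)/\E_GZ_k(G)$. The following hold as $n\to\infty$ with $dn$ and $kn$ even.
\begin{enumerate}
\item[\textup{(i)}] \textup{(mean)} $\E_GZ_k(G)=(1+o(1))\sqrt2\,e^{1/4}\mu^n$.
\item[\textup{(ii)}] \textup{(second moment)}
\[
\E_G\hZ_k^{\,2}\;\longrightarrow\;\exp\Bigl(\sum_{i\ge3}\lambda_i\delta_i^2\Bigr)=e^{-\frac{2d-1}{4(d-1)^2}}\sqrt{\frac{d-1}{d-2}}.
\]
\item[\textup{(iii)}] \textup{(limit distribution)} The product $W=\prod_{i\ge3}(1+\delta_i)^{\xi_i}e^{-\lambda_i\delta_i}$ converges almost surely and in $L^2$, and is almost surely positive, with $\E W=1$ and $\E W^2=\exp(\sum_{i\ge3}\lambda_i\delta_i^2)$. For each fixed $r$,
\[
\bigl(\hZ_k,X_3(G),\dots,X_r(G)\bigr)\;\Longrightarrow\;(W,\xi_3,\dots,\xi_r).
\]
\item[\textup{(iv)}] \textup{(linkage)} If $1\le\ell\le d-1$ and $\ell n$ is also even, then, on the same graph $G$,
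\[
\hZ_k-\hZ_\ell\xrightarrow{\;p\;}0\qquad\text{and}\qquad \hZ_k/\hZ_\ell\xrightarrow{\;p\;}1 .
\]
The event $Z_\ell(G)=0$, on which the quotient is taken to be $1$, has probability $o(1)$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
The moments for $k=1$ are due to Bollob\'as and McKay~\cite{BM}, and the limit law to Janson~\cite{Janson}, who developed the small subgraph conditioning method of Robinson and Wormald~\cite{RW92,RW94}. Robalewska~\cite{Rob} treated $k=2$, and Wormald~\cite{Wormald} noted the linkage between these two cases. As pointed out in~\cite{AH}, part~(i) can also be deduced from an enumeration by Hasheminezhad and McKay~\cite{HM}.

The only earlier proof we know for general $k$ is that of Adler and Haber~\cite{AH}. Most of it concerns the second moment in the pairing model, which they write as a lattice sum over the overlap of two factors. To evaluate the sum, they prove uniform Stirling estimates, represent the hypergeometric law as a sum of Bernoulli variables, compare two rate functions, and establish a local limit theorem that is uniform over exponential tilts.

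\paragraph{Contribution.}
We replace this analysis by an exact formula (Lemma~\ref{lem:integral}). It expresses the second moment through $\iint F^n$, where $F$ is a trigonometric polynomial that does not depend on $n$. The formula absorbs both the parity condition on the overlap and its extreme values. What remains is to maximise $|F|$, which takes a few lines (Lemma~\ref{lem:max}), and to compute a $2\times2$ determinant. We also use small subgraph conditioning in its $L^2$ form. This form survives conditioning on simplicity, so it gives (i)--(iv) together, without a separate argument for uniform integrability. Apart from textbook facts, the only result we quote is the Poisson limit~\eqref{eq:poisson} for short cycles.

The tools have earlier sources. Encoding pairings by Gaussian integrals is a standard device, used for random regular graphs by Bachas, de Calan and Petropoulos~\cite{BCP}. Closest to our use of it is the work of Borinsky, Meroni and Wiesmann~\cite{BMW1,BMW2}, who count edge-coloured regular multigraphs by applying Laplace's method to a polynomial on a sphere. The inequality in Lemma~\ref{lem:max}(a) is a special case of the permanent inequality of Carlen, Lieb and Loss~\cite{CLL}, and also of Banach's theorem on symmetric multilinear forms~\cite{Banach}; we prove it directly, with its equality cases. Frieze and P\'erez-Gim\'enez~\cite{FP} use a related entropy inequality of Bristiel and Caputo~\cite{BC} in a second moment calculation for hypergraph factorisations. The idea of Lemma~\ref{lem:ssc} is Janson's~\cite{Janson}. Lemma~\ref{lem:cycles} is proved in~\cite{AH} with a transfer matrix that goes back to~\cite{Janson}, and our proof is that calculation in diagonal form.

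\paragraph{Organisation.}
Section~\ref{sec:pairing} sets up the model and the $L^2$ approximation. Its two hypotheses are verified in Sections~\ref{sec:cycles} and~\ref{sec:second}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{The pairing model and small subgraph conditioning}\label{sec:pairing}

Take $n$ cells of $d$ points each, and let $P$ be a uniform perfect matching of all $dn$ points. Regarding cells as vertices and pairs as edges gives a $d$-regular multigraph. Let $X_i$ count its $i$-cycles, where a loop is a $1$-cycle and two parallel edges form a $2$-cycle. It is classical (see~\cite{Bol} and~\cite[Theorem~2.6]{Wormald}) that
\begin{equation}\label{eq:poisson}
(X_1,\dots,X_m)\;\Longrightarrow\;(\xi_1,\dots,\xi_m)\qquad\text{for each fixed }m.
\end{equation}
In particular, $\cS=\{X_1=X_2=0\}$ has a positive limiting probability. Given $\cS$, the multigraph has distribution $G(n,d)$.

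A \emph{selection} is a set containing exactly $k$ points of every cell. A set of points is \emph{closed} if it is a union of pairs of $P$. Let $Z$ be the number of closed selections; on $\cS$, this is the number of $k$-factors. Write $M(j)$ for the number of perfect matchings of $j$ points, so that $M(0)=1$ and $M(j)=0$ for odd $j$. Stirling's formula gives $M(j)\sim\sqrt2\,(j/e)^{j/2}$ for even $j$, and so
\begin{equation}\label{eq:first}
\E Z=\binom dk^n\frac{M(kn)M(hn)}{M(dn)}\sim\sqrt2\,\mu^n .
\end{equation}

Put $Y=Z/\E Z$. The \emph{planted model} $\Prob^*$ first chooses a uniform selection $A$, and then forms $P$ from independent uniform perfect matchings of $A$ and of its complement. All outcomes $(A,P)$ with $A$ closed are equally likely, so for every function $\Psi$,
\begin{equation}\label{eq:planted}
\E^*\Psi(P)=\E[Y\Psi(P)].
\end{equation}

Given a uniform $k$-subset of a cell, let $\chi_x=\sqrt{h/k}$ for points $x$ in the subset and $\chi_x=-\sqrt{k/h}$ for the other points of the cell. Then $\sum_x\chi_x=0$ and $\sum_x\chi_x^2=d$. By symmetry, distinct points $x,y$ of the cell satisfy
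\begin{equation}\label{eq:chi}
\E\chi_x=0,\qquad \E\chi_x\chi_y=-\frac1{d-1}.
\end{equation}

Next consider the independent variables $\eta_i=(1+\delta_i)^{\xi_i}e^{-\lambda_i\delta_i}$. From $\E t^{\xi_i}=e^{\lambda_i(t-1)}$ and $\delta_i\ge-\frac12$ we get
\[
\E\eta_i=1,\qquad \E\eta_i^2=e^{\lambda_i\delta_i^2},\qquad \E\eta_i^{-1}=e^{\lambda_i\delta_i^2/(1+\delta_i)}\le e^{2\lambda_i\delta_i^2}.
\]
The partial products of $W=\prod_{i\ge3}\eta_i$ and of $\Wp=\prod_{i\ge1}\eta_i$ are therefore $L^2$-bounded martingales, and converge almost surely and in $L^2$. Hence $W$ has the two moments stated in Theorem~\ref{thm:main}(iii), and $\E\Wp^2=\sqrt{(d-1)/(d-2)}$. Fatou's lemma gives $\E W^{-1}<\infty$, so $W>0$ almost surely.

For a sequence $x=(x_1,x_2,\dots)$ of nonnegative integers, define
\[
w_m(x)=\prod_{i=1}^m(1+\delta_i)^{x_i}e^{-\lambda_i\delta_i},\qquad f_m(x)=\min\{w_m(x),m\}.
\]

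\begin{lemma}[small subgraph conditioning]\label{lem:ssc}
Assume that
\begin{enumerate}
\item[\textup{(a)}] under $\Prob^*$, for each fixed $m$, the counts $X_1,\dots,X_m$ converge jointly in distribution to independent Poisson variables with means $\lambda_i(1+\delta_i)$;
\item[\textup{(b)}] $\E Y^2\to\sqrt{(d-1)/(d-2)}$.
\end{enumerate}
Then $\displaystyle\lim_{m\to\infty}\lim_{n\to\infty}\E\bigl(Y-f_m(X)\bigr)^2=0$.
\end{lemma}

\begin{proof}
The limit law in (a) has density $w_m$ with respect to the law of $(\xi_1,\dots,\xi_m)$. Since $f_m$ is bounded, \eqref{eq:planted} gives $\E[Yf_m(X)]\to\E[w_m(\xi)f_m(\xi)]=\E[\Wp f_m(\xi)]$, where the equality is the martingale property. Also $\E f_m(X)^2\to\E f_m(\xi)^2$ by~\eqref{eq:poisson}, and $\E Y^2\to\E\Wp^2$ by (b). Expanding the square,
\[
\E\bigl(Y-f_m(X)\bigr)^2\;\longrightarrow\;\E\bigl(\Wp-f_m(\xi)\bigr)^2 .
\]
Finally, $|\Wp-f_m(\xi)|\le|\Wp-w_m(\xi)|+(\Wp-m)_+$, and both terms tend to $0$ in $L^2$ as $m\to\infty$.
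\end{proof}

\section{Short cycles}\label{sec:cycles}

\begin{lemma}[short cycles]\label{lem:cycles}
Hypothesis \textup{(a)} of Lemma~\ref{lem:ssc} holds.
\end{lemma}

\begin{proof}
Define $\chi$ in each cell from the planted selection $A$; different cells are independent. Let $C$ be a set of $s=O(1)$ disjoint pairs of points. Given $A$, the event $C\subseteq P$ is impossible if a pair of $C$ has exactly one point in $A$. Otherwise its probability is $(1+O(1/n))(kn)^{-j}(hn)^{-(s-j)}$, where $j$ pairs lie inside $A$. Now $1+\chi_x\chi_y$ equals $d/k$, $0$ or $d/h$ when two, one or none of $x,y$ lie in $A$, respectively. Thus
\begin{equation}\label{eq:contain}
\Prob^*(C\subseteq P)=\bigl(1+O(1/n)\bigr)(dn)^{-s}\;\E^*\!\!\prod_{\{x,y\}\in C}(1+\chi_x\chi_y).
\end{equation}
Suppose that $C$ forms an $i$-cycle, and expand the product. A term that uses some but not all of the pairs has exactly one factor $\chi_x$ from some cell, so its mean is zero. The term that uses all pairs has two factors from each of $i$ cells, so its mean is $\delta_i$ by~\eqref{eq:chi}. The expectation in~\eqref{eq:contain} is therefore $1+\delta_i$. For cycles on disjoint sets of cells, these expectations multiply.

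Fix $r_1,\dots,r_m\ge0$, put $s=\sum_i ir_i$, and write $(x)_r$ for the falling factorial. Then $\prod_i(X_i)_{r_i}$ counts lists of distinct cycles in $P$ consisting of $r_1$ loops, then $r_2$ cycles of length two, and so on. An $i$-cycle is specified, in $2i$ ways, by a sequence of $i$ cells with an entry point and a different exit point in each. So there are $(n)_s(d(d-1))^s\prod_i(2i)^{-r_i}$ possible lists in which no two cycles share a cell. By~\eqref{eq:contain}, their contribution to $\E^*\prod_i(X_i)_{r_i}$ tends to $\prod_i(\lambda_i(1+\delta_i))^{r_i}$.

For any other list, the union of the cycles has minimum degree at least $2$ and a vertex of degree at least $3$. If it meets $t$ cells, it therefore has at least $t+1$ pairs. For each $t\le s$ there are $O(n^t)$ such lists, each present with probability $O(n^{-t-1})$ by~\eqref{eq:contain}. They contribute $O(1/n)$, and the method of moments completes the proof.
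\end{proof}

\section{The second moment}\label{sec:second}

\begin{lemma}[second moment]\label{lem:second}
As $n\to\infty$ with $dn$ and $kn$ even, $\E Y^2\to\sqrt{(d-1)/(d-2)}$.
\end{lemma}

The complement of a closed set is closed, so exchanging $k$ and $h$ does not change $Z$. As $k+h\ge3$, \emph{we may assume in this section that $h\ge2$}.

\subsection{Reduction to an integral}

Let $D=[-\frac\pi2,\frac\pi2]^2$, let $[t^k]$ denote the coefficient of $t^k$, and define
\[
F(\alpha,\beta)=[t^k]\,(\cos\alpha+t\sin\alpha)^k(\cos\beta+t\sin\beta)^h,\qquad
I_N=\int_{-\pi/2}^{\pi/2}\cos^N\!\alpha\,d\alpha .
\]
Replacing $t$ by $-t$ shows that
\begin{equation}\label{eq:symmetry}
F(-\alpha,-\beta)=(-1)^kF(\alpha,\beta).
\end{equation}

\begin{lemma}\label{lem:integral}
Whenever $dn$ and $kn$ are even,
\[
\frac{\E Z^2}{\E Z}=\frac1{I_{kn}I_{hn}}\iint_DF(\alpha,\beta)^n\,d\alpha\,d\beta .
\]
\end{lemma}

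\begin{proof}
Let $N$ be even and $0\le j\le N$. In a uniform perfect matching of $N$ points, a given set of $j$ points is closed with probability
\begin{equation}\label{eq:wallis}
\frac{M(j)M(N-j)}{M(N)}=\frac{\E[g_1^{N-j}g_2^{\,j}]}{\E g_1^N}=\frac1{I_N}\int_{-\pi/2}^{\pi/2}\sin^j\!\alpha\,\cos^{N-j}\!\alpha\,d\alpha ,
\end{equation}
where $g_1,g_2$ are independent standard normal variables. The first equality is the formula $\E g_1^j=M(j)$, valid for odd and even $j$. For the second, pass to polar coordinates: the radial integrals cancel, and the angular integrands have period $\pi$.

By~\eqref{eq:planted}, $\E Z^2/\E Z=\E^*Z$. Condition on $A$. A selection $B$ is closed exactly when $B\cap A$ and $B\setminus A$ are closed in the two independent matchings that form $P$. If these sets have sizes $i$ and $j$, then~\eqref{eq:wallis} gives
\[
\Prob^*(B\text{ is closed}\mid A)=\frac1{I_{kn}I_{hn}}\iint_D\sin^i\!\alpha\,\cos^{kn-i}\!\alpha\,\sin^j\!\beta\,\cos^{hn-j}\!\beta\,d\alpha\,d\beta .
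\]
Give the points of $A$ the angle $\alpha$ and all other points the angle $\beta$. The integrand is a product over points, in which a point contributes the sine of its angle if it is in $B$, and the cosine if not. Its sum over all selections $B$ therefore factorises over the cells, and each cell contributes $F(\alpha,\beta)$.
\end{proof}

\subsection{The maximum of the integrand}

We use the following case of Maclaurin's inequality~\cite[Theorem~52]{HLP}, and include a proof.

\begin{lemma}\label{lem:maclaurin}
Let $y_1,\dots,y_d$ be a uniformly random ordering of $d$ given nonnegative numbers with average $1$. Then $p_j:=\E[y_1\cdots y_j]\le1$ for $1\le j\le d$. If $p_j=1$ for some $j\ge2$, then all the numbers equal $1$.
\end{lemma}

\begin{proof}
For $1\le j<d$, multiplying $y_1\cdots y_j$ by $y_1+\dots+y_d=d$ gives $dp_j=j\,\E[y_1^2y_2\cdots y_j]+(d-j)p_{j+1}$. By symmetry this says that
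\[
p_j-p_{j+1}=\frac j{2d}\,\E\bigl[(y_1-y_{j+1})^2y_2\cdots y_j\bigr]\ge0 .
\]
So $1=p_1\ge p_2\ge\dots\ge p_d$, and $p_1-p_2=\E(y_1-y_2)^2/(2d)$ vanishes only if all the numbers are equal.
\end{proof}

Define $\theta\in(0,\frac\pi2)$ by $\sin^2\theta=k/d$. Then $\tan\theta=\sqrt{k/h}$ and $\mu=\binom dk\sin^k\theta\cos^h\theta=F(\theta,\theta)$.

\begin{lemma}\label{lem:max}
\begin{enumerate}
\item[\textup{(a)}] On $D$ we have $|F|\le\mu$, with equality only at $(\theta,\theta)$ and $(-\theta,-\theta)$.
\item[\textup{(b)}] $F(\theta+u,\theta+v)/\mu=1-\frac12Q(u,v)+O(|u|^3+|v|^3)$ as $u,v\to0$, where
\[
Q(u,v)=\frac{(d-2)(ku^2+hv^2)+(ku+hv)^2}{d-1}
\]
is a positive definite quadratic form with determinant $2kh(d-2)/(d-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a uniform $k$-subset of $[d]$, define $\chi$ from $B$ as in~\eqref{eq:chi}, and put
\[
\varphi_x(u)=\cos u+\chi_x\sin u=
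\begin{cases}\sin(\theta+u)/\sin\theta,&x\in B,\\ \cos(\theta+u)/\cos\theta,&x\notin B.\end{cases}
\]
The coefficient defining $F$ is a sum over the $\binom dk$ values of $B$. With $\alpha=\theta+u$ and $\beta=\theta+v$, it follows that
\begin{equation}\label{eq:UV}
\frac{F(\alpha,\beta)}{\mu}=\E[UV],\qquad\text{where}\quad U=\prod_{x\le k}\varphi_x(u),\quad V=\prod_{x>k}\varphi_x(v).
\end{equation}

(a) For any $u$, the numbers $\varphi_1(u)^2,\dots,\varphi_d(u)^2$ are a uniformly random ordering of a fixed list. Their average is $\cos^2u+\sin^2u=1$, because $\sum_x\chi_x=0$ and $\sum_x\chi_x^2=d$. Lemma~\ref{lem:maclaurin} gives $\E U^2\le1$ and $\E V^2\le1$, so $|\E[UV]|\le1$ by Cauchy--Schwarz.

Suppose that equality holds at $(\alpha,\beta)\in D$. Then $\E V^2=1$. Since $h\ge2$, Lemma~\ref{lem:maclaurin} forces $\varphi_x(v)^2=1$ for all $x$, so $\beta=\pm\theta$. By~\eqref{eq:symmetry} we may take $\beta=\theta$. Now $V=1$ and $1=(\E U)^2\le\E U^2\le1$, so $U$ is a nonzero constant. Put $a=\sin\alpha/\sin\theta$ and $b=\cos\alpha/\cos\theta$. The sets $B=\{1,\dots,k\}$ and $B=\{2,\dots,k+1\}$ give $U=a^k$ and $U=a^{k-1}b$. Hence $a=b$, which means that $\alpha=\theta$.

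(b) Insert $\varphi_x(u)=1+\chi_xu-u^2/2+O(|u|^3)$ into~\eqref{eq:UV} and apply~\eqref{eq:chi}. Up to third-order terms, the result is
\[
1-\frac{ku^2+hv^2}2-\frac1{d-1}\Bigl[\binom k2u^2+kh\,uv+\binom h2v^2\Bigr]=1-\frac12Q(u,v).
\]
The form $Q$ is positive definite since $d\ge3$, and
\[
\det Q=\frac{kh\bigl[(d-2+k)(d-2+h)-kh\bigr]}{(d-1)^2}=\frac{2kh(d-2)}{d-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:second}}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
We recall Laplace's method. Let $f$ be continuous on a compact set $K\subset\mathbb R^r$, with $|f|<1$ except at one interior point $z_0$. Suppose that $f(z_0+z)=1-\frac12q(z)+O(|z|^3)$ for a positive definite form $q$. Then
\[
\int_Kf^n\sim(2\pi/n)^{r/2}(\det q)^{-1/2}.
\]
Indeed, compactness gives $|f(z_0+z)|\le e^{-c|z|^2}$ on $K$ for some $c>0$, so dominated convergence applies after the substitution $z=z'/\sqrt n$.

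Taking $f=\cos$ gives $I_N\sim\sqrt{2\pi/N}$. By Lemma~\ref{lem:max}, we may also take $f=F/\mu$ on the half $\{\beta\ge0\}$ of $D$. The other half contributes the same amount, by~\eqref{eq:symmetry} and because $kn$ is even. Lemma~\ref{lem:integral} now yields
\[
\frac{\E Z^2}{\E Z}\sim\frac{n\sqrt{kh}}{2\pi}\cdot2\mu^n\cdot\frac{2\pi}{n}\sqrt{\frac{d-1}{2kh(d-2)}}=\sqrt2\,\mu^n\sqrt{\frac{d-1}{d-2}} .
\]
Dividing by~\eqref{eq:first} proves the lemma.
\end{proof}

\begin{remark}
Lemma~\ref{lem:integral} can be checked by hand for $n=2$, $d=3$, $k=1$. Six of the fifteen pairings have $Z=3$ and nine have $Z=1$, so $\E Z^2/\E Z=7/3$. On the other side, $F=\sin\alpha\cos^2\beta+2\cos\alpha\cos\beta\sin\beta$, so $\iint_DF^2=7\pi^2/16$, while $I_2I_4=3\pi^2/16$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $\|\cdot\|$ for the $L^2$ norm under $G(n,d)$. For $m\ge3$, define the bounded function
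\[
T_m(x)=\min\Bigl\{\prod_{i=3}^m(1+\delta_i)^{x_i}e^{-\lambda_i\delta_i},\;e^{-1/4}m\Bigr\},
\]
and abbreviate $T_m(X(G))$ to $T_m(G)$. This function does not depend on $k$. Since $\lambda_1\delta_1+\lambda_2\delta_2=-\frac14$, we have $f_m(X)=e^{1/4}T_m(X)$ on $\cS$.

Lemmas~\ref{lem:cycles} and~\ref{lem:second} supply the hypotheses of Lemma~\ref{lem:ssc}. Conditioning on $\cS$ multiplies the mean of a nonnegative variable by at most $1/\Prob(\cS)=O(1)$. Hence $R=Z_k(G)/(e^{1/4}\E Z)$ satisfies
\begin{equation}\label{eq:approx}
\lim_{m\to\infty}\limsup_{n\to\infty}\|R-T_m(G)\|=0 .
\end{equation}
By~\eqref{eq:poisson} and the independence of the $\xi_i$, we have $(X_3(G),\dots,X_m(G))\Rightarrow(\xi_3,\dots,\xi_m)$. Also $T_m(\xi)\to W$ in $L^2$ as $m\to\infty$, by the truncation estimate at the end of the proof of Lemma~\ref{lem:ssc}.

\medskip\noindent
\emph{Proof of \textup{(i)} and \textup{(ii)}.}
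As $T_m$ is bounded, the first two moments of $T_m(G)$ converge to those of $T_m(\xi)$. Letting $m\to\infty$ and using~\eqref{eq:approx}, we obtain $\E_GR\to\E W=1$ and $\E_GR^2\to\E W^2$. The first limit and~\eqref{eq:first} give (i). The second gives (ii), because $\hZ_k=R/\E_GR$ and $\lambda_1\delta_1^2+\lambda_2\delta_2^2=\frac{2d-1}{4(d-1)^2}$. It also follows that $\|\hZ_k-R\|\to0$, and so
\begin{equation}\label{eq:approx2}
\lim_{m\to\infty}\limsup_{n\to\infty}\|\hZ_k-T_m(G)\|=0 .
\end{equation}

\medskip\noindent
\emph{Proof of \textup{(iii)}.}
The properties of $W$ were established in Section~\ref{sec:pairing}. If $\psi$ is a bounded Lipschitz function and $m\ge r$ is fixed, then
\[
\E_G\,\psi\bigl(T_m(G),X_3(G),\dots,X_r(G)\bigr)\;\longrightarrow\;\E\,\psi\bigl(T_m(\xi),\xi_3,\dots,\xi_r\bigr).
\]
Replacing $T_m(G)$ by $\hZ_k$, and $T_m(\xi)$ by $W$, changes each side by at most a constant times the corresponding $L^2$ distance. These errors vanish when $n\to\infty$ and then $m\to\infty$, by~\eqref{eq:approx2}.

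\medskip\noindent
\emph{Proof of \textup{(iv)}.}
The same $T_m(G)$ appears in~\eqref{eq:approx2} for $k$ and for $\ell$, so the triangle inequality gives $\|\hZ_k-\hZ_\ell\|\to0$. For $\varepsilon,\gamma>0$,
\[
\Prob\bigl(\hZ_\ell=0\text{ or }|\hZ_k/\hZ_\ell-1|>\varepsilon\bigr)\le\Prob(\hZ_\ell\le\gamma)+\Prob\bigl(|\hZ_k-\hZ_\ell|>\varepsilon\gamma\bigr).
\]
By (iii), the upper limit of the right-hand side is at most $\Prob(W\le\gamma)$. This tends to $0$ with $\gamma$, since $W>0$ almost surely. \qed

\end{document}
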